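\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rep}{\mathcal{R}ep}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\begin{document}

\title[Representations of Clifford Algebras]{A Short Construction of the Fine Moduli Space of Representations of Clifford Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_f$ be the Clifford algebra of a nondegenerate binary form $f$ of degree $d$, and let $C$ be the plane curve $w^d=f(u,v)$, of genus $g$. Coskun proved that the irreducible $rd$-dimensional representations of $C_f$ have as fine moduli space an open subset $U$ of the moduli space of stable bundles of rank $r$ and degree $r(d+g-1)$ on $C$. We give a short proof of this theorem. We write down the scheme of irreducible representations in terms of structure constants, and check that it has the universal property which characterizes $U$. The argument applies directly over any field whose characteristic does not divide $d$.
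\end{abstract}
\maketitle

\section{Introduction}
Let $f(u,v)$ be a binary form of degree $d\geq 2$ over a field $k$. Its \emph{Clifford algebra} $C_f$ is generated over $k$ by two elements $x$ and $y$, subject to the identity $(ux+vy)^d=f(u,v)$, in which $u$ and $v$ are central indeterminates. Throughout, $d$ is invertible in $k$ and $f$ has $d$ distinct roots in $\PP^1(\overline{k})$. The curve $C\subset\PP^2_k$ with equation $w^d=f(u,v)$ is then smooth, of genus $g=(d-1)(d-2)/2$.

For $d=2$ the algebra $C_f$ is a quaternion algebra. For $d=3$, in characteristic other than $2$ and $3$, Haile \cite{Hai84} showed that it is Azumaya over the coordinate ring of an affine elliptic curve. In any degree, the dimension of a representation is a multiple $rd$ of $d$ \cite{HT88}. Van den Bergh \cite{VdB87} matched the representations of dimension $rd$ with the bundles $E$ on $C$ of rank $r$ and degree $r(d+g-1)$ for which $H^0(E(-1))=0$, now called \emph{Ulrich bundles}. Irreducible representations correspond to stable bundles. The moduli space of representations was identified by Kulkarni \cite{Kul03} for $r=1$, and by Coskun \cite{Cos11} for $r\geq 2$.

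To state the result, let $\Rep_{rd}(C_f,S)$ be the set of equivalence classes of irreducible representations of $C_f$ in Azumaya algebras of rank $(rd)^2$ over a $k$-scheme $S$ (Definition \ref{d:rep}). Let $U$ be the open subscheme of the coarse moduli space of stable bundles $\mathcal{M}(r,r(d+g-1))$ on which $H^0(E(-1))=0$. A family $E$ of such bundles, parametrized by $S$, has a classifying map $\tau(E):S\to U$. If $\pi:C\times S\to S$ is the projection, we shall see that multiplication by $w$ gives an action $\phi_E$ of $C_f$ on the vector bundle $\pi_*E$. Finally, $U$ is the quotient by $PGL(N)$ of an open subscheme $\Omega$ of a Quot scheme, which carries a tautological family $\EE$.

\begin{thm}\label{t:main}
\textbf{(Main Theorem)} For every $r\geq 1$ there is an irreducible $U$-representation $(\psi,\mathcal{A})$ of $C_f$ with the following properties.
\begin{enumerate}
\item The scheme $U$, with $(\psi,\mathcal{A})$, represents the functor $\Rep_{rd}(C_f,-)$ on the category of $k$-schemes.
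\item For every family $E$ as above over a $k$-scheme of finite type, $\tau(E)^*(\psi,\mathcal{A})$ is equivalent to $(\phi_E,\sEnd(\pi_*E))$.
\item The algebra $\mathcal{A}$ is the sheaf of invariants $\sEnd(\pi_*\EE)^{PGL(N)}$, and $\psi$ is induced by $\phi_{\EE}$.
\end{enumerate}
\end{thm}

Parts (1) and (3) are the main theorem of \cite{Cos11}, which is proved there over algebraically closed fields and then extended to infinite perfect fields.

The proof rests on the uniqueness of a coarse moduli space. Let $\UU$ be the functor of families of stable Ulrich bundles of rank $r$. Every map from $\UU$ to a scheme factors uniquely through $U$. On the other side, an irreducible representation is locally just a multiplication table for a basis of words in $x$ and $y$, so $\Rep_{rd}(C_f,-)$ is a scheme $T$. Every map from $\UU$ to a scheme also factors uniquely through $T$, because Azumaya algebras are \'etale locally matrix algebras. Hence $U\cong T$, and the universal representation is carried over from $T$.

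The proof in \cite{Cos11} begins by building $\mathcal{A}$ on $U$. This requires a descent criterion for equivariant bundles and the \'etale local triviality of $\Omega\to U$. It goes on to compare $U$ with Procesi's scheme \cite{Pro73}, using the reducedness of $U$, and ends with Galois descent. None of these steps is needed here. Krashen and Lieblich \cite{KL15} later extended the results of \cite{Kul03,Cos11} within a theory of Clifford algebras of finite morphisms, by comparing stacks of representations with stacks of Ulrich bundles. Mondal and Mukherjee \cite{MM26} present the stack of Ulrich bundles on a family of hypersurfaces as a quotient of a representation scheme. In characteristic zero they obtain an affine good moduli space, and show that the Ulrich locus in the Gieseker moduli space is affine. These two works are the closest to ours. We use no stacks and no invariant theory of matrices. We also do not need to know that the stack of stable bundles is a gerbe over $\mathcal{M}(r,r(d+g-1))$.

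The three statements of Section \ref{s:con} are known, and we prove them so that the argument is complete. Proposition \ref{p:dict} is Van den Bergh's correspondence in families; see \cite{Kul03,Cos11,KL15,MM26}. Lemma \ref{l:stable} is \cite[Lemma 2]{VdB87}; see also \cite{CKM12}. Proposition \ref{p:T} is a case of Procesi's theorem \cite[Chapter IV, Theorem 1.8]{Pro73}. The reduction to split algebras in Section \ref{s:moduli} goes back to \cite[Section 4]{VdB89} and is used in \cite{Cos11}. Comparing moduli of sheaves with moduli of modules through their universal properties is also the method of \'Alvarez-C\'onsul and King \cite{AK07}. Our contribution is the short route from these ideas to Theorem \ref{t:main}.

\subsection*{Conventions and notation}
\begin{itemize}
\item We fix $r\geq1$, and put $n=rd$ and $D=r(d+g-1)$.
\item Schemes are over $k$ and are identified with their functors of points.
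\item We write $C_S=C\times S$. The map $q:C_S\to\PP^1_S$ forgets the coordinate $w$; it is finite and flat of degree $d$, and $q^*\OO(1)=\OO(1)$. The projection $\PP^1_S\to S$ is $p$, so that $\pi=p\circ q$.
\item A subscript $s$ denotes restriction to the fiber over a point, or a geometric point, $s$ of $S$.
\end{itemize}

\section{Preliminaries}
This section collects the definitions and the standard results that we quote.

\subsection{Moduli of vector bundles over curves}
A nonzero vector bundle $E$ on $C_K$, with $K$ algebraically closed, has \emph{slope} $\mu(E)=\deg(E)/\rk(E)$. It is \emph{stable} if every nonzero subsheaf of smaller rank has smaller slope. By Riemann--Roch,
\begin{equation}\label{e:rr}
 \chi(E(-1))=\rk(E)\bigl(\mu(E)-(d+g-1)\bigr).
\end{equation}

Let $\mathcal{F}$ be a contravariant functor on $k$-schemes of finite type. A natural transformation $\tau:\mathcal{F}\to Y$ to such a scheme is \emph{universal} if every natural transformation $\sigma:\mathcal{F}\to Z$ to such a scheme equals $h\circ\tau$ for a unique morphism $h:Y\to Z$.

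Let $\mathcal{S}(S)$ be the set of isomorphism classes of vector bundles on $C_S$ whose geometric fibers are stable of rank $r$ and degree $D$. The following is the existence theorem for their moduli space. See \cite[Section 4.3]{HL10}, and \cite{Mar77} and \cite[Theorem 0.2]{Lan04} for an arbitrary base field.

\begin{thm}\label{t:M}
There are a quasiprojective $k$-scheme $M=\mathcal{M}(r,D)$ and a natural transformation $\tau:\mathcal{S}\to M$ with the following properties.
\begin{enumerate}
\item The geometric points of $M$ are the isomorphism classes of stable bundles of rank $r$ and degree $D$, and $\tau(E)$ sends $s$ to the class of $E_s$.
\item For every open $W\subset M$, the restriction $\tau^{-1}(W)\to W$ is universal.
\item There are an open subscheme $R^s$ of a Quot scheme, with an action of $PGL(N)$, and a $GL(N)$-equivariant family $\EE\in\mathcal{S}(R^s)$, such that $\gamma=\tau(\EE):R^s\to M$ is a geometric quotient. In particular $\gamma$ is surjective, $M$ has the quotient topology, and $(\gamma_*\OO_{R^s})^{PGL(N)}=\OO_M$.
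\end{enumerate}
\end{thm}

Here $\EE$ is the universal quotient, twisted back so that its fibers have degree $D$. The references identify families that differ by a line bundle on $S$. This does not affect (2), since such families are isomorphic locally on $S$.

By semicontinuity, the condition $H^0(\EE_s(-1))=0$ defines an open subscheme $\Omega\subset R^s$. It is a union of fibers of $\gamma$, so $U=\gamma(\Omega)$ is open in $M$. We put $\UU=\tau^{-1}(U)$.

\begin{defn}
An \emph{Ulrich family} over $S$ is a vector bundle $E$ on $C_S$ such that $H^0(E_s(-1))=H^1(E_s(-1))=0$ for all geometric points $s$ of $S$.
\end{defn}

By \eqref{e:rr}, $\UU(S)$ is the set of isomorphism classes of Ulrich families of rank $r$ with stable geometric fibers.

We use two general facts about families over a Noetherian scheme $S$. A coherent sheaf on $C_S$ which is flat over $S$ and locally free on each fiber is locally free \cite[11.3.10]{EGA}. If $F$ is a vector bundle on $\PP^1_S$ with $H^1(F_s)=0$ for all $s$, then $p_*F$ is a vector bundle with fibers $H^0(F_s)$ \cite[III.12.11]{Har77}.

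\subsection{Azumaya algebras}
An $\OO_S$-algebra $\mathcal{A}$, locally free of rank $n^2$, is \emph{Azumaya} if the map $\mathcal{A}\otimes\mathcal{A}^{\mathrm{op}}\to\sEnd(\mathcal{A})$ given by left and right multiplication is an isomorphism. For the next statement see \cite[IV.2.1, IV.2.3 and I.2.17]{Mil80}.

\begin{prop}\label{p:az}
Let $S$ be a $k$-scheme of finite type.
\begin{enumerate}
\item An Azumaya algebra of rank $n^2$ on $S$ becomes isomorphic to $M_n(\OO_{S'})$ after some \'etale surjection $S'\to S$ of finite type.
\item (Skolem--Noether) Every automorphism of the $\OO_S$-algebra $M_n(\OO_S)$ is inner, locally in the Zariski topology.
\item Let $S'\to S$ be an \'etale surjection of finite type and $Z$ a scheme. Pullback identifies the morphisms $S\to Z$ with the morphisms $S'\to Z$ whose two pullbacks to $S'\times_SS'$ agree.
\end{enumerate}
\end{prop}

\subsection{The Clifford algebra and its representations}
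The defining relations of $C_f$ are the $d+1$ coefficients of $(ux+vy)^d-f(u,v)$. When $k$ is infinite they generate the same ideal as the elements $(ax+by)^d-f(a,b)$ with $a,b\in k$, so our $C_f$ is the algebra of \cite{Cos11}.

\begin{defn}\label{d:rep}
An \emph{$S$-representation} of dimension $n$ is a pair $(\phi,\mathcal{A})$, with $\mathcal{A}$ an Azumaya algebra of rank $n^2$ on $S$ and $\phi:C_f\to H^0(S,\mathcal{A})$ a $k$-algebra homomorphism. It is \emph{irreducible} if $C_f\otimes_k\OO_S\to\mathcal{A}$ is surjective. An \emph{equivalence} is an isomorphism of $\OO_S$-algebras compatible with the maps from $C_f$. The equivalence classes of irreducible $S$-representations form the set $\Rep_n(C_f,S)$.
\end{defn}

By Nakayama's lemma, irreducibility can be tested at geometric points. Note also that \emph{there is at most one equivalence between two irreducible representations}, since it is prescribed on the image of $C_f$.

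A \emph{Clifford module} over $S$ is a vector bundle $V$ on $S$ with a $k$-algebra homomorphism $C_f\to\End(V)$. Morphisms of Clifford modules are the $\OO_S$-linear maps that commute with $C_f$. A Clifford module of rank $n$ gives an $S$-representation in the algebra $\sEnd(V)$.

\section{Construction of the Universal Representation}\label{s:con}
We first attach a representation to each family in $\UU$. We then construct the scheme $T$ on which the universal representation lives.

\begin{prop}\label{p:dict}
Let $S$ be Noetherian. There is an equivalence $V\mapsto E_V$ from Clifford modules over $S$ to Ulrich families over $S$, compatible with base change, such that $q_*E_V=p^*V$. In particular $\pi_*E_V=V$ and $\rk V=d\,\rk E_V$.
\end{prop}
\begin{proof}
Over the chart $v\neq0$ of $\PP^1$, the curve $C$ is $\Spec k[t,z]/(z^d-f(t,1))$, where $t=u/v$ and $z=w/v$. The chart $u\neq 0$ is similar. Hence $q_*$ is an equivalence from coherent sheaves on $C_S$ to pairs $(F,w)$, where $F$ is coherent on $\PP^1_S$ and $w:F\to F(1)$ is a map whose $d$-th iterate $F\to F(d)$ is multiplication by $f$. This equivalence commutes with twisting and base change, and it preserves cohomology.

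For vector bundles $V'$ and $V$ on $S$ and $j\geq0$, we have
\[
 \Hom(p^*V',(p^*V)(j))=\Hom(V',V)\otimes_k k[u,v]_j.
\]
So for $F=p^*V$, a map $w$ is a linear form $u\alpha_u+v\alpha_v$ with $\alpha_u,\alpha_v\in\End(V)$. The condition $w^d=f$ says exactly that $x\mapsto\alpha_u$, $y\mapsto\alpha_v$ makes $V$ a Clifford module. By the case $j=0$, morphisms of such pairs are morphisms of Clifford modules. We obtain a fully faithful functor $V\mapsto E_V$, compatible with base change. Its essential image consists of the coherent sheaves $E$ such that $q_*E$ is the pullback of a vector bundle on $S$. It remains to see that these are the Ulrich families.

Suppose that $q_*E\cong p^*V$. Then $E$ is flat over $S$. Each $q_*E_s$ is trivial, so $E_s$ is torsion-free, and hence locally free because $C$ is smooth. Thus $E$ is a vector bundle. It is an Ulrich family because $\OO_{\PP^1}(-1)$ has no cohomology.

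Conversely, let $E$ be an Ulrich family, and let $F$ be the vector bundle $q_*E$. On a geometric fiber, $F_s$ splits as $\bigoplus\OO(a_i)$. Since $F_s(-1)$ has no cohomology, all $a_i$ are zero. In particular $H^1(F_s)=0$, so $V=p_*F$ is a vector bundle with fibers $H^0(F_s)$. The evaluation map $p^*V\to F$ is then a map of vector bundles which is an isomorphism on every geometric fiber. It is therefore an isomorphism.
\end{proof}

For an Ulrich family $E$, we write $\phi_E$ for the resulting action of $C_f$ on $\pi_*E$. It is determined by the equation $w=u\,\phi_E(x)+v\,\phi_E(y)$.

\begin{lem}\label{l:stable}
Let $V$ be a nonzero Clifford module over an algebraically closed field $K\supset k$. Then $E_V$ is stable if and only if $C_f\otimes_kK\to\End_K(V)$ is surjective.
\end{lem}
\begin{proof}
A nonzero subsheaf $E'\subset E_V$ is a vector bundle with $H^0(E'(-1))=0$. Applying \eqref{e:rr} to $E_V$ and to $E'$ gives
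\[
 \rk(E')\bigl(\mu(E')-\mu(E_V)\bigr)=\chi(E'(-1))=-h^1(E'(-1)).
\]
So $E_V$ fails to be stable exactly when it has a nonzero Ulrich subsheaf of smaller rank. A morphism $E_{V'}\to E_V$ is injective if and only if $V'\to V$ is, because its direct image under $q$ is $p^*V'\to p^*V$. By Proposition \ref{p:dict}, the subsheaves in question therefore correspond to the nonzero proper submodules of $V$. Thus $E_V$ is stable if and only if $V$ is simple. By Burnside's theorem, $V$ is simple if and only if $C_f\otimes_kK\to\End_K(V)$ is surjective.
\end{proof}

It follows that $\UU(S)$ is the set of isomorphism classes of Clifford modules of rank $n$ whose associated $S$-representation is irreducible. In particular we have a natural transformation
\[
 \rho:\UU\to\Rep_n(C_f,-),\qquad \rho(E)=(\phi_E,\sEnd(\pi_*E)).
\]

\begin{prop}\label{p:T}
The functor $\Rep_n(C_f,-)$ on the category of $k$-schemes is represented by a scheme $T$ of finite type.
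\end{prop}
\begin{proof}
Equivalences of irreducible representations are unique, so they glue and automatically satisfy the cocycle condition. Hence the functor is a Zariski sheaf. By \cite[Theorem VI-14]{EH00}, it suffices to cover it by finitely many open subfunctors that are affine schemes of finite type.

Put $m=n^2$. Let $b=(b_1,\dots,b_m)$ be a list of words in $x$ and $y$, each of length less than $m$. Let $T_b$ be the subfunctor on which $\phi(b_1),\dots,\phi(b_m)$ is a basis of $\mathcal{A}$. It is open, being defined by the nonvanishing of $\phi(b_1)\wedge\dots\wedge\phi(b_m)$. These finitely many subfunctors form a cover. Indeed, in an irreducible representation over a field, the span of the words of length at most $j$ grows strictly with $j$ until it is the whole algebra. It contains $1$ for $j=0$, so it is the whole algebra for $j=m-1$.

A class in $T_b(S)$ has a unique representative in which $\mathcal{A}=\OO_S^m$ as a module and $\phi(b_i)$ is the $i$-th standard basis vector $e_i$. This representative is given by $m^3+3m$ functions on $S$: the structure constants of the multiplication, and the coordinates of $1$, $\phi(x)$ and $\phi(y)$. Associativity, the unit axiom, the relations of $C_f$ and the conditions $\phi(b_i)=e_i$ are polynomial equations in these functions. The Azumaya condition is the invertibility of one determinant, and irreducibility is automatic. So $T_b$ is a principal open subscheme of a closed subscheme of $\mathbb{A}^{m^3+3m}$.
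\end{proof}

We denote the universal representation on $T$ by $(\Psi,\mathcal{B})$, and regard $\rho$ as a natural transformation $\UU\to T$.

\section{The Moduli Problem}\label{s:moduli}
We now show that $T$ has the universal property of $U$.

\begin{prop}\label{p:univ}
The natural transformation $\rho:\UU\to T$ is universal.
\end{prop}
\begin{proof}
Let $\sigma:\UU\to Z$ be a natural transformation to a scheme. We claim that, for $E_1,E_2\in\UU(S)$,
\begin{equation}\label{e:key}
 \rho(E_1)=\rho(E_2)\quad\Longrightarrow\quad\sigma(E_1)=\sigma(E_2).
\end{equation}
Equality of morphisms $S\to Z$ is a local question on $S$. By Skolem--Noether, we may therefore assume that the equivalence $\sEnd(\pi_*E_1)\to\sEnd(\pi_*E_2)$ is conjugation by an isomorphism $\pi_*E_1\to\pi_*E_2$. This is an isomorphism of Clifford modules. So $E_1\cong E_2$ by Proposition \ref{p:dict}, and the claim follows.

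Choose an \'etale surjection $t:T'\to T$ of finite type with $t^*\mathcal{B}\cong M_n(\OO_{T'})$. Then $t^*\Psi$ makes $\OO_{T'}^n$ a Clifford module whose associated representation is irreducible. Hence $t=\rho(E')$ for some $E'\in\UU(T')$. The two pullbacks of $E'$ to $T'\times_TT'$ have the same image under $\rho$, and hence under $\sigma$ by \eqref{e:key}. By Proposition \ref{p:az}(3), there is a unique morphism $h:T\to Z$ with
\[
 \sigma(E')=h\circ t=h\circ\rho(E').
\]
In particular, $\sigma$ has at most one factorization through $\rho$.

Now let $E\in\UU(S)$ be arbitrary. Form $S\times_TT'$ using $\rho(E):S\to T$, and let $a$ and $a'$ be its projections to $S$ and $T'$. Then $\rho(a^*E)=\rho(E)\circ a=t\circ a'=\rho(a'^*E')$. By \eqref{e:key},
\[
 \sigma(E)\circ a=\sigma(E')\circ a'=h\circ t\circ a'=h\circ\rho(E)\circ a.
\]
Since $a$ is an \'etale surjection, $\sigma(E)=h\circ\rho(E)$.
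\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, parts (1) and (2)]
Both $\tau:\UU\to U$ and $\rho:\UU\to T$ are universal, by Theorem \ref{t:M}(2) and Proposition \ref{p:univ}. So there are morphisms $\xi:U\to T$ and $\eta:T\to U$ with $\rho=\xi\circ\tau$ and $\tau=\eta\circ\rho$. Then $\eta\circ\xi\circ\tau=\tau$ and $\xi\circ\eta\circ\rho=\rho$. By the uniqueness in the two universal properties, $\xi$ and $\eta$ are mutually inverse.

Put $(\psi,\mathcal{A})=\xi^*(\Psi,\mathcal{B})$. Part (1) holds because $\xi$ is an isomorphism, and part (2) is the equation $\xi\circ\tau(E)=\rho(E)$.
\end{proof}

\section{Descent from the Quot scheme}
It remains to recognize $(\psi,\mathcal{A})$ as the pair constructed in \cite{Cos11}. We write $\gamma$ and $\EE$ also for their restrictions to $\Omega$. The group $GL(N)$ acts on $\sEnd(\pi_*\EE)$ by conjugation, and this action factors through $PGL(N)$.

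\begin{proof}[Proof of Theorem \ref{t:main}, part (3)]
Since $\gamma=\tau(\EE)$, part (2) gives an equivalence
\[
 \theta:\gamma^*(\psi,\mathcal{A})\to(\phi_{\EE},\sEnd(\pi_*\EE)).
\]
Each side has a $GL(N)$-equivariant structure, that is, an isomorphism between its pullbacks along the action and the projection $GL(N)\times\Omega\to\Omega$. Both isomorphisms are equivalences of representations. On the left this holds because $\gamma$ is invariant. On the right it holds because, by Proposition \ref{p:dict}, an isomorphism of Ulrich families induces an isomorphism of Clifford modules. Equivalences of irreducible representations are unique, so $\theta$ is equivariant. As $\mathcal{A}$ is locally free, taking invariants gives isomorphisms of algebras
\[
 \bigl(\gamma_*\sEnd(\pi_*\EE)\bigr)^{PGL(N)}\cong(\gamma_*\gamma^*\mathcal{A})^{PGL(N)}\cong\mathcal{A}\otimes(\gamma_*\OO_\Omega)^{PGL(N)}=\mathcal{A}.
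\]
Their composite sends $\phi_{\EE}(c)$ to $\psi(c)$ for every $c\in C_f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK07} L. \'Alvarez-C\'onsul and A. King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. \textbf{168} (2007), 613--666.

\bibitem{Cos11} E. Coskun, \emph{The fine moduli space of representations of Clifford algebras}, Int. Math. Res. Not. (2011); arXiv:0911.2894.

\bibitem{CKM12} E. Coskun, R. S. Kulkarni and Y. Mustopa, \emph{On representations of Clifford algebras of ternary cubic forms}, arXiv:1107.1506.

\bibitem{EH00} D. Eisenbud and J. Harris, \emph{The Geometry of Schemes}, Springer, 2000.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{Hai84} D. Haile, \emph{On the Clifford algebra of a binary cubic form}, Amer. J. Math. \textbf{106} (1984), 1269--1280.

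\bibitem{HT88} D. Haile and S. Tesser, \emph{On Azumaya algebras arising from Clifford algebras}, J. Algebra \textbf{116} (1988), 372--384.

\bibitem{Har77} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{HL10} D. Huybrechts and M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{KL15} D. Krashen and M. Lieblich, \emph{The Clifford algebra of a finite morphism}, arXiv:1509.07195.

\bibitem{Kul03} R. S. Kulkarni, \emph{On the Clifford algebra of a binary form}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3181--3208.

\bibitem{Lan04} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.

\bibitem{Mar77} M. Maruyama, \emph{Moduli of stable sheaves, I}, J. Math. Kyoto Univ. \textbf{17} (1977), 91--126.

\bibitem{Mil80} J. S. Milne, \emph{\'Etale Cohomology}, Princeton University Press, 1980.

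\bibitem{MM26} S. Mondal and A. Mukherjee, \emph{On relative Ulrich bundles and generalized Clifford algebras}, arXiv:2604.01611.

\bibitem{Pro73} C. Procesi, \emph{Rings with Polynomial Identities}, Marcel Dekker, 1973.

\bibitem{VdB87} M. Van den Bergh, \emph{Linearisations of binary and ternary forms}, J. Algebra \textbf{109} (1987), 172--183.

\bibitem{VdB89} M. Van den Bergh, \emph{The center of the generic division algebra}, J. Algebra \textbf{127} (1989), 106--126.

\end{thebibliography}
\end{document}
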